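\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\title[Calabi--Yau $3$-folds in Grassmannians]{A short proof of the classification of complete intersection Calabi--Yau $3$-folds in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

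\begin{document}

\begin{abstract}
Inoue, Ito and Miura classified the Calabi--Yau $3$-folds cut out in Grassmannians by direct sums of irreducible homogeneous vector bundles, and decided which of them are irreducible and which are Calabi--Yau in the strict sense.
We give a short proof of their theorem that can be checked by hand.
The list comes from one additive invariant, which also gives an explicit finiteness statement in every dimension.
The cohomological assertions come from a Lefschetz theorem, in place of Koszul complexes and Bott's theorem.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{Calabi--Yau manifold} we mean a complex projective manifold, possibly disconnected, with vanishing first Chern class.
Zero loci of vector bundles on Grassmannians are one of the basic sources of examples.

Let $G(k,n)=G(k,W)$ be the Grassmannian of $k$-planes in $W=\C^n$, with tautological sequence
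\[
0\to\cS\to W\otimes\cO\to\cQ\to0 .
\]
If $\cF$ is a globally generated vector bundle on $G(k,n)$, we write $Z_\cF$ for the zero locus of a general section.
When $Z_\cF$ is non-empty, it is smooth of pure codimension $\rank\cF$ by Bertini's theorem, and is called a \emph{complete intersection} with respect to $\cF$.

Building on K\"uchle's work on Fano $4$-folds \cite{Ku}, Inoue, Ito and Miura proved the following theorem.
Our purpose is to give a simpler proof.

\begin{thm}[{\cite[Theorem 1.1]{IIM}}]\label{thm:main}
Let $\cF$ be a direct sum of globally generated irreducible homogeneous vector bundles on $G(k,n)$, and suppose that $Z_\cF$ is a Calabi--Yau $3$-fold.
\begin{enumerate}
\item Up to the natural identifications of Remark~\ref{rmk:natural}, either $k=1$ and $\cF$ is a sum of line bundles, or $Z_\cF$ appears in Table~\ref{tb:list}.
\item Every row of Table~\ref{tb:list} gives a Calabi--Yau $3$-fold $Z$. It is irreducible except in No.~30, and it satisfies $h^1(\cO_Z)=h^2(\cO_Z)=0$ except in No.~26.
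\end{enumerate}
\end{thm}

The first alternative in (1) is that of ordinary complete intersections in projective spaces, which \cite{IIM} sets aside by assuming $k\ge2$ after the identifications have been made.
The rows of Table~\ref{tb:list} are numbered as in \cite{IIM}.
Its last two columns belong to our proof and are defined in Section~\ref{sec:lefschetz}.
The topological invariants and alternative descriptions that accompany the list in \cite{IIM} are not needed for the theorem, and we do not recompute them.

\begin{table}[p]
\centering\small
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{rlllc}
\toprule
No.&$G(k,n)$&$\cF$&$e_1,\dots,e_{k-1}$&$\delta$\\
\midrule
1&$G(2,4)$&$\cO(4)$&0&3\\
2&$G(2,5)$&$\cO(1)\oplus\cO(2)^{\oplus2}$&0&3\\
3&&$\cO(1)^{\oplus2}\oplus\cO(3)$&0&3\\
4&&$\cS^*(1)\oplus\cO(2)$&0&3\\
5&&$\wedge^2\cQ(1)$&0&3\\
6&$G(2,6)$&$\cO(1)^{\oplus4}\oplus\cO(2)$&0&3\\
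7&&$\cS^*(1)\oplus\cO(1)^{\oplus3}$&0&3\\
8&&$\Sym^2\cS^*\oplus\cO(1)\oplus\cO(2)$&1&2\\
9&&$\Sym^2\cS^*\oplus\cS^*(1)$&1&2\\
10&&$\cQ(1)\oplus\cO(1)$&0&3\\
11&&$\wedge^3\cQ\oplus\cO(3)$&1&2\\
12&$G(2,7)$&$\cO(1)^{\oplus7}$&0&3\\
13&&$\Sym^2\cS^*\oplus\cO(1)^{\oplus4}$&1&3\\
14&&$(\Sym^2\cS^*)^{\oplus2}\oplus\cO(1)$&2&2\\
15&&$\wedge^4\cQ\oplus\cO(1)\oplus\cO(2)$&1&3\\
16&&$\cS^*(1)\oplus\wedge^4\cQ$&1&3\\
17&$G(2,8)$&$\wedge^5\cQ\oplus\cO(1)^{\oplus3}$&1&3\\
18&&$\Sym^2\cS^*\oplus\wedge^5\cQ$&2&3\\
\midrule
19&$G(3,6)$&$\cO(1)^{\oplus6}$&0, 0&3\\
20&&$\wedge^2\cS^*\oplus\cO(1)^{\oplus2}\oplus\cO(2)$&0, 1&3\\
21&&$\cS^*(1)\oplus\wedge^2\cS^*$&0, 1&3\\
22&$G(3,7)$&$\Sym^2\cS^*\oplus\cO(1)^{\oplus3}$&1, 3&1\\
23&&$(\wedge^2\cS^*)^{\oplus2}\oplus\cO(1)^{\oplus3}$&0, 2&3\\
24&&$(\wedge^3\cQ)^{\oplus2}\oplus\cO(1)$&0, 2&3\\
25&&$\wedge^2\cS^*\oplus\wedge^3\cQ\oplus\cO(1)^{\oplus2}$&0, 2&3\\
26&$G(3,8)$&$(\Sym^2\cS^*)^{\oplus2}$&2, 6&1\\
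27&&$\Sym^2\cS^*\oplus(\wedge^2\cS^*)^{\oplus2}$&1, 5&2\\
28&&$(\wedge^2\cS^*)^{\oplus4}$&0, 4&3\\
29&&$\wedge^3\cQ\oplus\cO(1)^{\oplus2}$&1, 4&2\\
\midrule
30&$G(4,8)$&$\Sym^2\cS^*\oplus\cO(1)^{\oplus3}$&1, 3, 6&0\\
31&&$(\wedge^2\cS^*)^{\oplus2}\oplus\cO(2)$&0, 2, 6&2\\
32&$G(4,9)$&$\Sym^2\cS^*\oplus\wedge^2\cS^*\oplus\cO(1)$&1, 4, 9&1\\
33&$G(5,10)$&$(\wedge^2\cS^*)^{\oplus2}\oplus\cO(1)^{\oplus2}$&0, 2, 6, 12&2\\
\bottomrule
\end{tabular}
\medskip
\caption{The $33$ families}\label{tb:list}
\end{table}

The list was found independently by Benedetti \cite{Be}, who also treats surfaces, $4$-folds and isotropic Grassmannians.
Both \cite{IIM} and \cite{Be} use K\"uchle's additive invariant $\kappa=kc_1-\rank$, whose value on $\cF$ is $k^2+3$.
As this value grows with $k$, a long case analysis is needed to bound $k$ and to find the summands.
We use instead
\[
\eps=kc_1-2\rank,\qquad\text{for which}\qquad \eps(\cF)=6-k(n-2k).
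\]
For $n\ge2k$ this is at most $6$, whatever $k$ is.
Once No.~29 has been split off, the classification for all $k\ge3$ then fits into one table of fifteen lines.
The non-negativity of $\eps$ on Schur functors of $\cS^*$ already occurs in \cite[Section 3.1]{Be} for small $k$, as a bound on $c_1/\rank$; the gain comes from using its exact value.
The preliminary reductions are those of \cite{Ku,IIM}, and for $k=2$ we keep the count with $\kappa$ from \cite{IIM}.
We include the proofs of these steps.

In \cite{IIM}, part (2) is read off from the Hodge numbers, which are calculated for each family by the method of \cite{Ku}.
That method, based on the Koszul complex and Bott's theorem, is still the standard one; see for instance \cite{Fr}.
We replace it by a Lefschetz theorem (Proposition~\ref{prop:lefschetz}), valid in a range $\delta$ that is found by adding a few binomial coefficients.
The principle behind it is known.
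It combines Sommese's argument for ample vector bundles (\cite{So}, \cite[Section 7.1]{La}) with the Lefschetz theorem for maps with positive-dimensional fibers (\cite[Part II]{GM}, \cite[Section 2.1]{dCM}).
What we add is the observation that on a Grassmannian the range is given by a simple formula, and that this formula is strong enough even though most bundles in the table are not ample.

\medskip
Section~\ref{sec:finite} contains the reductions and the invariant $\eps$, and recovers the finiteness theorem \cite[Proposition 2.2]{IIM} with an explicit bound.
Parts (1) and (2) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:list} and~\ref{sec:lefschetz}, respectively.
The ground field is always $\C$.

\section{Finiteness in each dimension}\label{sec:finite}

Put $l=n-k$ and $t=l-k$.
For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_m\ge0)$ of size $|\lambda|$, the weights of the Schur module $S_\lambda\C^m$ are stable under permutation of the entries.
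They include $\lambda$, and also $(\dots,\lambda_i-1,\lambda_{i+1}+1,\dots)$ whenever $\lambda_i>\lambda_{i+1}$.
In particular, $\dim S_\lambda\C^m\ge m$ unless all the $\lambda_i$ are equal.
Summing the weights gives
\begin{equation}\label{eq:c1}
c_1(S_\lambda\cS^*)=\frac{|\lambda|}{k}\rank S_\lambda\cS^*,\qquad
c_1(S_\mu\cQ)=\frac{|\mu|}{l}\rank S_\mu\cQ .
\end{equation}
By the Borel--Weil theorem, the globally generated irreducible homogeneous bundles are the $S_\lambda\cS^*\otimes S_\mu\cQ$, where $\lambda$ and $\mu$ have at most $k$ and $l$ parts, and we have $H^0(S_\lambda\cS^*)=S_\lambda W^*$ and $H^0(S_\mu\cQ)=S_\mu W$.

Let $\cF$ be a direct sum of such bundles, which we call its \emph{components}, and suppose that $Z_\cF$ is a Calabi--Yau manifold of dimension $d>0$.
Adjunction gives
\begin{equation}\label{eq:CY}
\rank\cF=kl-d,\qquad c_1(\cF)=n .
\end{equation}
As $\rank\cF<kl$, one of the two tensor factors of each component is a line bundle.
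Thus a component is either \emph{of type $\cS$}, that is, of the form $S_\lambda\cS^*$, or \emph{of type $\cQ$}, that is, of the form $S_\mu\cQ$ and of rank greater than one.
The line bundles $\cO(p)=S_{(p,\dots,p)}\cS^*$ are counted as type $\cS$.

\begin{rmk}\label{rmk:natural}
The natural identifications are the following four, as in \cite[Remark 3.1]{IIM}.
\begin{itemize}
\item[(I1)] The duality $G(k,n)\simeq G(l,n)$ exchanges $\cS^*$ and $\cQ$.
\item[(I2)] We have $Z_{\cS^*}=G(k,W')$ for a hyperplane $W'\subset W$, and $\cS,\cQ$ restrict to $\cS,\cQ\oplus\cO$ on $G(k,W')$. Dually, $Z_\cQ=G(k-1,n-1)$.
\item[(I3)] If $n=2k+1$, a general $\omega\in\wedge^2W$ lies in $\wedge^2W'$ for a hyperplane $W'$. Every $(k+1)$-dimensional $\omega$-isotropic subspace of $W^*$ contains the kernel $W'^\perp$ of $\omega$. Hence $Z_{\wedge^2\cQ}\subset G(k,W)$ coincides with $Z_{\wedge^2\cQ}\subset G(k,W')$.
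\item[(I4)] If $n=2k$, then $\cQ\simeq\cS^*$ on the Lagrangian Grassmannian $Z_{\wedge^2\cS^*}$. Hence $S_\lambda\cQ$ may be replaced by $S_\lambda\cS^*$ when $\wedge^2\cS^*$ is another component.
\end{itemize}
General sections of the remaining components correspond to general sections, because the restriction maps on $H^0$ are surjective.
For $G(k,W')\subset G(k,W)$ this is clear for $S_\lambda\cS^*$, and for $S_\mu\cQ$ it follows by applying the branching rule to $S_\mu(W'\oplus\C)$ and $S_\mu(\cQ\oplus\cO)$.
In (I4) the maps are non-zero and $Sp(W)$-equivariant, and their target is irreducible by the Borel--Weil theorem.
\end{rmk}

Use (I1)--(I3) to make $n$ as small as possible, with $k\le l$.
If $k=1$, then $\rank\cF<l$ and $\cF$ is a sum of line bundles.
Otherwise the following conditions hold:
\begin{itemize}
\item[(A1)] $2\le k\le l$;
\item[(A2)] none of $\cO$, $\cS^*$, $\cQ$ is a component;
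\item[(A3)] if $t>0$, neither $\Sym^2\cQ$ nor $\wedge^2\cQ$ is a component.
\end{itemize}
Indeed, $Z_\cO$ is empty.
So are $Z_{\Sym^2\cQ}$ for $t\ge1$ and $Z_{\wedge^2\cQ}$ for $t\ge2$, since an isotropic subspace for a general symmetric (resp.\ skew) form on $W^*$ has dimension at most $n/2$ (resp.\ $(n+1)/2$).
In the other excluded cases, (I2) or (I3) would lower $n$.

In the rest of this section and in Section~\ref{sec:list}, we assume only \eqref{eq:CY} and (A1)--(A3).
Note that every component has $|\lambda|\ge2$ or $|\mu|\ge2$, according to its type, and that $|\mu|\ge3$ if $t>0$.

\begin{prop}\label{prop:finite}
We have $n\le\max\{11,4d+4\}$. In particular, for each $d>0$ there are only finitely many triples $(k,n,\cF)$.
\end{prop}

We first determine the components of type $\cQ$.

\begin{lem}\label{lem:Q}
If $t>0$, a component $\cE$ of type $\cQ$ is one of
\[
\cQ^*(1)=\wedge^{l-1}\cQ,\qquad \cQ(1),\qquad \cQ^*(2)=\wedge^{l-1}\cQ(1),
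\]
with $c_1=l-1$, $l+1$, $2l-1$ respectively, or else it is $\wedge^i\cQ$ with $(l,i)=(5,3)$, $(6,3)$ or $(6,4)$.
\end{lem}

We call the last three components \emph{sporadic}.

\begin{proof}
We have $l\ge3$, $\rank\cE<l(l-1)$ and $c_1(\cE)\le2l-1$.
A vector of length $l$ whose entries take three or more values has at least $l(l-1)$ distinct permutations.
So the entries of each weight of $\cE=S_\mu\cQ$ take at most two values.
In particular $\mu=((p+c)^i,p^{l-i})$ with $p\ge0$, $c\ge1$ and $0<i<l$, where exponents denote repetition.

Suppose that $c\ge2$, and consider the weight
\[
\bigl((p+c)^{i-1},\ p+c-1,\ p+1,\ p^{l-i-1}\bigr).
\]
The two middle entries lie strictly between $p$ and $p+c$, and there is at least one further entry.
This forces $c=2$ and $i\in\{1,l-1\}$, so that $\rank\cE=\binom{l+1}2$.
Since $\cE\ne\Sym^2\cQ$, we have $|\mu|=pl+2i\ge4$.
Then $c_1(\cE)\ge2(l+1)$ by \eqref{eq:c1}, which is too large.

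Hence $\cE=\wedge^i\cQ(p)$, and
\[
c_1(\cE)=\binom{l-1}{i-1}+p\binom li\le2l-1 .
\]
If $i\in\{1,l-1\}$, then $p\le1$, and (A2) leaves the first three bundles.
If $2\le i\le l-2$, then $\binom{l-1}{i-1}\ge l-1$ and $\binom li>l$, so $p=0$.
Now $i\ge3$ by (A3), whence $\binom{l-1}2\le2l-1$ and $l\le6$.
\end{proof}

For a vector bundle $\cE$, set $\eps(\cE)=kc_1(\cE)-2\rank\cE$.
This is additive, and \eqref{eq:CY} gives
\begin{equation}\label{eq:eps}
\eps(\cF)=2d-kt .
\end{equation}
By \eqref{eq:c1}, a component of type $\cS$ satisfies
\begin{equation}\label{eq:epsS}
\eps(S_\lambda\cS^*)=(|\lambda|-2)\rank S_\lambda\cS^*\ge0,
\end{equation}
with equality only for $\wedge^2\cS^*$ and $\Sym^2\cS^*$.
If $t=0$, the same formula holds for type $\cQ$.
For the non-sporadic bundles of Lemma~\ref{lem:Q} we have
\begin{equation}\label{eq:epsQ}
\begin{gathered}
\eps(\cQ^*(1))=(k-2)l-k,\qquad \eps(\cQ(1))=(k-2)l+k,\\
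\eps(\cQ^*(2))=(2k-2)l-k .
\end{gathered}
\end{equation}
For $t>0$ these are positive, except that $\eps(\cQ^*(1))=-2$ when $k=2$.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
We may assume $n\ge12$, so that there is no sporadic component.
If $k=2$, at most one component is of type $\cQ$, because $\rank\cF<2l$.
Then $2d-2t\ge-2$, and $n=t+4\le d+5$.
If $k\ge3$ and $t>0$, then $kt\le2d$, and $n=2k+t\le2kt+1\le4d+1$.
If $t=0$, some component has $0<\eps\le2d$.
It is a line bundle or has rank at least $k$, so $\eps\ge k-2$ by \eqref{eq:epsS}, and $n=2k\le4d+4$.

On a fixed Grassmannian, \eqref{eq:c1} and $c_1(\cF)=n$ bound both the number of components and the sizes of their partitions.
\end{proof}

\section{Calabi--Yau \texorpdfstring{$3$}{3}-folds: the list}\label{sec:list}

We now take $d=3$ and prove Theorem~\ref{thm:main}\,(1).
Equation \eqref{eq:eps} reads $\eps(\cF)=6-kt$.

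\subsection{The case of a sporadic component}
Let $\cE$ be a sporadic component.
Then $(\rank\cE,c_1(\cE))$ is $(10,6)$ if $l=5$, and $(20,10)$ or $(15,10)$ if $l=6$.

Suppose that $k\ge4$.
Every component of type $\cQ$ has $k|\mu|\ge12\ge2l$, so $\eps\ge0$ on all components by \eqref{eq:c1}.
Hence $\eps(\cE)+kt\le6$.
But for $(k,l)=(4,5),(4,6),(5,6)$ the left-hand side is at least $8,8,15$, respectively.

Thus $k\le3$.
The inequality $c_1(\cE)\le n$ gives $l=5$, and then $\rank\cE\le5k-3$ gives $k=3$.
The remaining components have total rank $2<k$ and total $c_1=2$, so their sum is $\cO(1)^{\oplus2}$.
This is No.~29.
From now on we assume that no component is sporadic.

\subsection{The case of \texorpdfstring{$k=2$}{k=2}}
Suppose first that all components are of type $\cS$.
The invariant $\kappa=2c_1-\rank$ takes the value $7$ on $\cF$, and the positive value $(|\lambda|-1)(\lambda_1-\lambda_2+1)$ on $S_\lambda\cS^*$.
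The components with $\kappa\le7$ are the following.
\[
\begin{array}{c|cccccc}
&\cO(1)&\cO(2)&\Sym^2\cS^*&\cS^*(1)&\cO(3)&\cO(4)\\ \hline
\kappa&1&3&3&4&5&7\\
c_1&1&2&3&3&3&4
\end{array}
\]
Since $n=c_1(\cF)$, it remains to list the partitions of $7$ into these values, with two choices of bundle for each part equal to $3$.
\[
\begin{array}{c|ccccccc}
\text{partition}&(7)&(5,1^2)&(4,3)&(4,1^3)&(3^2,1)&(3,1^4)&(1^7)\\ \hline
\text{No.}&1&3&4,\,9&7&2,\,8,\,14&6,\,13&12
\end{array}
\]

Suppose next that $\cF=\cE\oplus\cF'$ with $\cE$ of type $\cQ$.
From $l\le\rank\cF=2l-3$ we get $l\ge3$, so Lemma~\ref{lem:Q} applies.
Then $\rank\cF'=l-3$, and all components of $\cF'$ are of type $\cS$.
If $\cE=\cQ^*(2)$, then $c_1(\cF')=3-l$, so $l=3$ and we have No.~5.
If $\cE=\cQ(1)$, then $c_1(\cF')=1$, so $\cF'=\cO(1)$ and we have No.~10.
If $\cE=\cQ^*(1)$, then $c_1(\cF')=3$, so by \eqref{eq:c1} the bundle $\cF'$ is one of
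\[
\cO(3),\quad\cO(1)\oplus\cO(2),\quad\cS^*(1),\quad\cO(1)^{\oplus3},\quad\Sym^2\cS^* .
\]
With $l=\rank\cF'+3$, these give Nos.~11, 15, 16, 17, 18.

\subsection{The case of \texorpdfstring{$k\ge3$}{k>=3}}
If $t=0$, we temporarily replace each component $S_\mu\cQ$ by $S_\mu\cS^*$; this preserves \eqref{eq:CY}.
Now write
\[
\cF=(\wedge^2\cS^*)^{\oplus a}\oplus(\Sym^2\cS^*)^{\oplus b}\oplus\cR ,
\]
where $\eps>0$ on every component of $\cR$.
The conditions \eqref{eq:CY} are equivalent to
\begin{equation}\label{eq:R}
\eps(\cR)=6-kt,\qquad (k-1)a+(k+1)b=n-c_1(\cR).
\end{equation}
We claim that only the following bundles can be components of $\cR$.
\[
\begin{array}{c|ccccc}
&\cO(1)&\cO(2)&\cS^*(1)&\wedge^3\cS^*&\cQ^*(1)\\ \hline
\text{condition}&&k=3,4&k=3&k=4&k=3,\ t>0\\
\eps&k-2&2k-2&6&4&t\\
c_1&1&2&4&3&t+2
\end{array}
\]
For line bundles this follows from $\eps(\cO(p))=pk-2\le6$.
A component of type $\cQ$ has $t>0$ and hence $\eps\le6-k$, and by \eqref{eq:epsQ} this leaves only $\cQ^*(1)$ with $k=3$.
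Any other component $S_\lambda\cS^*$ has rank at least $k\ge3$, so $|\lambda|\in\{3,4\}$ by \eqref{eq:epsS}.
If $|\lambda|=4$, then both $k$ and the rank equal $3$, so $\lambda=(2,1,1)$.
If $|\lambda|=3$, the rank is at most $6$.
The partitions $(3)$ and $(2,1)$ give rank at least $10$ and $8$, so $\lambda=(1,1,1)$, and $1<\binom k3\le6$ gives $k=4$.
This proves the claim.

The first equation of \eqref{eq:R} now determines the possible $(k,t,\cR)$, and the second determines $(a,b)$.
For $k\ge5$ the bundle $\cR$ is a sum of copies of $\cO(1)$, so $6-kt$ must be a non-negative multiple of $k-2$.
The complete result is as follows.
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{cclcll}
\toprule
k&t&\cR&n-c_1(\cR)&(a,b)&\text{No.}\\
\midrule
3&0&\cO(1)^{\oplus6}&0&(0,0)&19\\
3&0&\cO(1)^{\oplus2}\oplus\cO(2)&2&(1,0)&20\\
3&0&\cS^*(1)&2&(1,0)&21\\
3&1&\cO(1)^{\oplus3}&4&(0,1),(2,0)&22,\,23\\
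3&1&\cQ^*(1)\oplus\cO(1)^{\oplus2}&2&(1,0)&25\\
3&1&\cQ^*(1)^{\oplus2}\oplus\cO(1)&0&(0,0)&24\\
3&1&\cQ^*(1)^{\oplus3}&-2&\text{none}&\\
3&2&0&8&(0,2),(2,1),(4,0)&26,\,27,\,28\\
4&0&\cO(1)^{\oplus3}&5&(0,1)&30\\
4&0&\cO(2)&6&(2,0)&31\\
4&0&\wedge^3\cS^*\oplus\cO(1)&4&\text{none}&\\
4&1&\cO(1)&8&(1,1)&32\\
5&0&\cO(1)^{\oplus2}&8&(2,0)&33\\
6&1&0&13&\text{none}&\\
8&0&\cO(1)&15&\text{none}&\\
\bottomrule
\end{array}
\]

It remains to undo the replacement made for $t=0$.
In Nos.~19 and 30 at most one component has rank greater than one, so the original bundle agrees with the listed one up to (I1).
In Nos.~20, 21, 31 and 33 the original bundle has a component $\wedge^2\cS^*$ or $\wedge^2\cQ$.
By (I1) we may assume the former, and then (I4) identifies its zero locus with the listed one.
Theorem~\ref{thm:main}\,(1) is proved.

\section{Calabi--Yau \texorpdfstring{$3$}{3}-folds: irreducibility and strictness}\label{sec:lefschetz}

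Let $X=G(k,n)$ with $k\le l$, and let $\cF=\bigoplus_\lambda S_\lambda\cS^*\oplus\bigoplus_\mu S_\mu\cQ$ be any non-zero direct sum of bundles of types $\cS$ and $\cQ$, repetitions being allowed.
For $0\le j\le k$, put
\[
e_j=\sum_\lambda\dim S_\lambda\C^j+\sum_\mu\dim S_\mu\C^{j+t},
\]
where $S_\nu\C^m=0$ if $\nu$ has more than $m$ non-zero parts, and define
\begin{equation}\label{eq:delta}
\delta=\min\{\,j(j+t)-e_j \mid 0\le j\le k,\ e_j>0\,\}.
\end{equation}
The term $j=k$ is $\dim X-\rank\cF$.

\begin{prop}\label{prop:lefschetz}
Let $Z\subset X$ be the zero locus of a section $s$ of $\cF$.
Then the restriction $H^i(X,\Q)\to H^i(Z,\Q)$ is bijective for $i<\delta$.
\end{prop}

The proof uses Artin's vanishing theorem: a constructible sheaf on a complex affine variety $T$ has no cohomology in degrees greater than $\dim T$ \cite[Theorem 3.1.13]{La}.

\begin{proof}
Put $N=\dim X$ and $V=H^0(\cF)$.
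The fiber of $\cF^*$ at a point $U\in X$ is the subspace
\[
\cF^*_U=\bigoplus_\lambda S_\lambda U\oplus\bigoplus_\mu S_\mu U^\perp
\ \subset\ \bigoplus_\lambda S_\lambda W\oplus\bigoplus_\mu S_\mu W^*=V^* .
\]
Consider the closed subvariety
\[
A=\{(U,\varphi)\in X\times V^*\mid \varphi\in\cF_U^*,\ \varphi(s)=1\}.
\]
The first projection makes $A$ a bundle of affine spaces over $X\setminus Z$, so these two spaces have the same cohomology.
The second projection $f\colon A\to V^*$ is proper.

We bound the dimension of $A\times_{V^*}A$ by projecting it to $X\times X$.
The pairs $(U,U')$ with $\dim(U\cap U')=j$ form a subvariety of codimension $j(j+t)$, and they satisfy $\dim(U^\perp\cap U'^\perp)=j+t$.
Inside $W^{\otimes|\lambda|}$ we have $S_\lambda U=S_\lambda W\cap U^{\otimes|\lambda|}$, and therefore $S_\lambda U\cap S_\lambda U'=S_\lambda(U\cap U')$.
The same holds for $U^\perp$ and $U'^\perp$, so
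\[
\dim(\cF_U^*\cap\cF_{U'}^*)=e_j .
\]
The fiber of $A\times_{V^*}A$ over $(U,U')$ is defined in this vector space by $\varphi(s)=1$.
It is empty if $e_j=0$, and has dimension at most $e_j-1$ otherwise.
Hence
\[
\dim A\times_{V^*}A\le D:=2N-\delta-1 .
\]

Let $T_q\subset V^*$ be the set of points over which the fiber of $f$ is non-empty of dimension at least $q/2$.
It is Zariski closed, hence affine, and $\dim T_q+q\le D$ if $T_q\neq\emptyset$.
By proper base change, the constructible sheaf $R^qf_*\Q$ is supported on $T_q$.
Artin's theorem now gives $H^p(V^*,R^qf_*\Q)=0$ for $p+q>D$.
By the Leray spectral sequence, $H^m(X\setminus Z,\Q)=H^m(A,\Q)=0$ for $m>D$.
By Poincar\'e duality,
\[
H^i(X,Z;\Q)\simeq H^i_c(X\setminus Z,\Q)\simeq H^{2N-i}(X\setminus Z,\Q)^*=0\qquad\text{for } i\le\delta,
\]
and the long exact sequence of the pair $(X,Z)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
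Let $\cF$ be a bundle in Table~\ref{tb:list}, and put $Z=Z_\cF$.
Since \eqref{eq:CY} holds with $d=3$, the locus $Z$ is either empty or a smooth $3$-fold with $K_Z\simeq\cO_Z$.
In particular $h^2(\cO_Z)=h^1(\cO_Z)$ by Serre duality.

The term $j=k$ in \eqref{eq:delta} is $3$.
For $j<k$, the components $\cO(p)$, $\cS^*(1)$, $\cQ(1)$ and $\wedge^{l-1}\cQ(1)$ contribute nothing to $e_j$, since their partitions have the maximal number of parts.
The other components, $\wedge^2\cS^*$, $\Sym^2\cS^*$ and $\wedge^i\cQ$, contribute
\[
\binom j2,\qquad\binom{j+1}2,\qquad\binom{j+t}i,
\]
respectively.
This gives $e_0=0$ and the last two columns of Table~\ref{tb:list}.
We find $\delta\ge1$ except in No.~30, and $\delta\ge2$ except in Nos.~22, 26, 30 and 32.

By Proposition~\ref{prop:lefschetz}, $\delta\ge1$ implies $H^0(Z,\Q)=\Q$, so that $Z$ is non-empty and irreducible.
In No.~30, $Z_{\Sym^2\cS^*}\subset G(4,8)$ consists of the two $6$-dimensional families of maximal isotropic subspaces of a quadratic form.
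Three general hyperplanes cut each of them in an irreducible $3$-fold, so $Z$ has two components.

Likewise, $\delta\ge2$ implies $H^1(Z,\Q)=0$, and so $h^1(\cO_Z)=0$.
In Nos.~22, 30 and 32 we can write $\cF=\cF'\oplus\cO(1)$.
Then $Z$ is a hyperplane section of the smooth $4$-fold $Y=Z_{\cF'}$, and $K_Y\simeq\cO_Y(-1)$.
In the exact sequence
\[
H^1(\cO_Y)\to H^1(\cO_Z)\to H^2(\cO_Y(-1))
\]
both outer terms vanish by Kodaira's theorem, so again $h^1(\cO_Z)=0$.

Finally, No.~26 is a true exception, for the classical reason given in \cite{IIM}.
It is the variety of planes in a general intersection of two quadrics in $\mathbb{P}^7$, which is isomorphic to the Jacobian of a curve of genus $3$ (\cite[Theorem 4.8]{Re}; see also \cite{Do}).
Thus $h^1(\cO_Z)=3$ in this case.
\end{proof}

\begin{rmk}
For the $21$ families with $\delta=3$, Proposition~\ref{prop:lefschetz} also shows that $h^{1,1}(Z)=1$.
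Apart from No.~22, these are all the families with $h^{1,1}=1$ in \cite[Table 1]{IIM}.
\end{rmk}

\end{document}
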